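\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\A{\mathscr{A}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\Scal{\mathcal{S}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\dibar{\overline\partial}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ric{\operatorname{Ric}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\epsilon}

\title{Arakelian's theorem characterizes compact homogeneous manifolds}
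\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that whenever functions on a closed subset of an open Riemann surface admit uniform holomorphic approximation, so do maps into any complex homogeneous manifold. Conversely, a compact complex manifold with this approximation property is homogeneous. For compact K\"ahler surfaces, among others, the converse holds already for maps from plane domains. In particular, Arakelian's theorem fails for compact Oka manifolds in general.

\smallskip\noindent
{\bf Keywords} Arakelian's theorem, homogeneous manifold, Oka manifold, Riemann surface

\noindent
{\bf MSC (2020):} 30E10, 32E30, 32M10, 32Q56
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the compact complex manifolds that can serve as targets in Arakelian's approximation theorem on open Riemann surfaces. All manifolds are assumed connected.

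Let $E$ be a closed subset of an open Riemann surface $X$, and let $\A(E)$ be the algebra of continuous functions on $E$ that are holomorphic in the interior $\mathring E$. We call $E$ an \emph{approximation set} if $\Ocal(X)|_E$ is uniformly dense in $\A(E)$. One says that $E$ is an \emph{Arakelian set} if its complement in the one point compactification of $X$ is connected and locally connected. N.~U.~Arakelian \cite{Ar} proved that the two notions agree in plane domains, and S.~Scheinberg \cite{Sch} extended this to surfaces of finite genus. On an arbitrary surface every approximation set is an Arakelian set, by P.~M.~Gauthier and W.~Hengartner \cite{GH}, but not conversely.

\begin{definition}
A compact complex manifold $Y$ has the \emph{Arakelian property} if, for every open Riemann surface $X$ and every approximation set $E\subset X$, each continuous map $X\to Y$ that is holomorphic in $\mathring E$ is a uniform limit on $E$ of holomorphic maps $X\to Y$. It has the \emph{planar Arakelian property} if this holds for all domains $X\subset\C$.
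\end{definition}

F.~Forstneri\v c \cite[Theorem 1.1]{F} proved that compact homogeneous manifolds have the planar Arakelian property. He extended the result to surfaces on which the $\dibar$-equation with compactly supported data has bounded solution operators (his Condition BH; see \cite[Theorem 5.3]{F}). He also raised the question of which other compact targets are possible, with Oka manifolds as the natural candidates. Our main result is the following.

\begin{theorem}\label{th:main}
A compact complex manifold has the Arakelian property if and only if it is homogeneous.
\end{theorem}

The sufficiency does not require compactness of the target.

\begin{theorem}\label{th:positive}
Let a complex Lie group $\Gcal$ act holomorphically and transitively on a complex manifold $Y$, and let $E$ be an approximation set in an open Riemann surface $X$. Given a continuous map $f\colon X\to Y$ that is holomorphic in $\mathring E$, and a neighbourhood $\mathcal U$ of $1\in\Gcal$, there is a holomorphic map $F\colon X\to Y$ homotopic to $f$ such that
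\[
F(x)\in\mathcal U\cdot f(x)\qquad\text{for all }x\in E.
\]
Moreover, $F$ can be chosen to omit any given closed set $M\subset Y$ whose $(2\dim Y-2)$-dimensional Hausdorff measure vanishes.
\end{theorem}

The hypothesis on $E$ is optimal, since it is the conclusion for $Y=\Gcal=\C$. The theorem contains the two results of \cite{F} quoted above. It also covers all surfaces of finite genus, including affine curves of positive genus, where Condition BH fails. For noncompact homogeneous targets the earlier proof was not available, as noted in the survey \cite{Fs}.

The proof of necessity in Theorem \ref{th:main} uses surfaces of infinite genus, which do satisfy Condition BH (Remark \ref{rem:BH}). With plane domains alone we obtain the following.

\begin{theorem}\label{th:planar}
\textup{(a)} If a compact complex manifold $Y$ of positive dimension has the planar Arakelian property, then $TY$ is pseudoeffective, that is, $\Ocal_{\mathbb P(TY)}(1)$ carries a singular metric of semipositive curvature.

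\textup{(b)} Let $Y$ be a compact complex surface. If $Y$ is minimal of class VII with $b_2>0$, assume that it contains a rational curve. Then $Y$ has the planar Arakelian property if and only if it is homogeneous.
\end{theorem}

The proviso in (b) excludes no K\"ahler surface. By the global spherical shell conjecture, a proof of which is announced in \cite{GSS}, it excludes no surface at all. Part (b) rules out all K3 surfaces, which are Oka manifolds according to \cite{K3}. Part (a) and a theorem of A.~H\"oring, J.~Liu and F.~Shao \cite[Theorem 1.4]{HLS} show that a smooth hypersurface in $\CP^{n+1}$, $n\ge2$, has the planar Arakelian property only if its degree is at most two. We have not decided whether the planar Arakelian property implies homogeneity in dimension three and higher.

For Oka targets, Mergelyan's theorem holds by \cite[Theorem 1.2]{F}, and Carleman's theorem on totally real sets holds by B.~Chenoweth \cite{Ch}. Arakelian's theorem fails even for a rational surface and $X=\C$, as we show in Sect.~\ref{sec:blowup}.

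Our proof of Theorem \ref{th:positive} follows the induction of J.-P.~Rosay and W.~Rudin \cite{RR} as adapted in \cite{F}. The new point is that the required splitting lemma follows from scalar approximation alone. For the converse we attach many copies of a nodal curve to the far ends of a sequence of thin rectangles. An approximating map then yields small deformations of all these curves, and together they force $Y$ to have automorphisms. The rectangles are ``long islands'' of the kind used by Gauthier \cite{G} to obstruct Carleman approximation. The attaching of curves is in the spirit of E.~Poletsky's theory of discs \cite{P1} and of the combs of J.~Koll\'ar, Y.~Miyaoka and S.~Mori \cite{KMM}.

\section{Preliminaries}

A \emph{hole} of a closed set in $X$ is a relatively compact component of its complement. We write $\A_b(E)$ for the Banach space of bounded functions in $\A(E)$, and $\D$ for the unit disc. A \emph{disc} in $Y$ is a holomorphic map $\D\to Y$.

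\begin{theorem}\label{th:known}
Let $K$ be a compact set without holes in an open Riemann surface $X$, let $Y$ be an Oka manifold, and let $f\colon X\to Y$ be continuous and holomorphic in $\mathring K$.
\begin{itemize}
\item[(a)] The graph of $f|_K$ has a Stein neighbourhood in $X\times Y$.
\item[(b)] There is a homotopy $h_s\colon X\to Y$ from $h_0=f$ to a holomorphic map $h_1$ such that all $h_s$ are as close as desired to $f$ on $K$.
\end{itemize}
\end{theorem}

Part (a) is Poletsky's theorem \cite{P2} as applied in the proof of \cite[Theorem 1.4]{F}. Part (b) is \cite[Theorem 1.2]{F}. The control of the homotopy comes from the Oka principle \cite[Theorem 5.4.4]{Fb} used in its proof. Homogeneous manifolds are Oka \cite[Proposition 5.6.1]{Fb}.

Let $\Gcal$ act transitively on $Y$. We may take $\Gcal$ connected. Denote its Lie algebra by $\ggot$ and its exponential map by $a\mapsto e^a$. A right invariant Riemannian metric on $\Gcal$ induces a complete distance on $Y$, namely
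\[
\rho(y,y')=\inf\{\operatorname{dist}(1,\gamma):\gamma y=y'\},\qquad\text{and}\qquad \rho(e^ay,y)\le|a|.
\]

\begin{lemma}\label{lem:lift}
Let $Y$ be homogeneous under $\Gcal$, and let $K$ and $f$ be as in Theorem \ref{th:known}. There is a holomorphic map $\Theta$ with values in $\ggot$, defined near $\{(x,f(x),f(x)):x\in K\}$ in $X\times Y\times Y$, such that $e^{\Theta(x,y,y')}y=y'$ and $\Theta(x,y,y)=0$.
\end{lemma}

\begin{proof}
We argue as in \cite[Sect.~4]{F}. Over a Stein neighbourhood $\Omega$ of the graph, the kernel of the infinitesimal action $\Omega\times\ggot\to TY$ has a complementary holomorphic subbundle. On this subbundle the map $(x,y,a)\mapsto(x,y,e^ay)$ is biholomorphic near the zero section. Its inverse defines $\Theta$.
\end{proof}

A \emph{nodal curve} is a connected complex space $S$ obtained from finitely many plane domains, its \emph{components}, by identifying finitely many disjoint pairs of points. It is a \emph{tree} if its dual graph is a tree. We write $S'\Subset S$ if $S'$ arises by shrinking the components to relatively compact subdomains containing the nodes.

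Identify small disjoint neighbourhoods of the nodes with $\{uv=0\}\subset\D^2$. Replacing them by $\{uv=t\}$, and keeping the rest of $S$, gives Riemann surfaces $S_t$ for $0<|t|<1/4$. Together with $S_0=S$, they are the fibres of a holomorphic function $t$ on a complex surface $\Scal$. In the same way $S'$ gives $S'_t\Subset S_t$. If $S$ is a tree, then $S_t$ has genus zero.

\begin{lemma}\label{lem:smooth}
Every holomorphic map $g$ from $S$ to a complex manifold $Y$ extends holomorphically to a neighbourhood of $S$ in $\Scal$. In particular, the extension is defined on $S'_t$ for small $t$.
\end{lemma}

\begin{proof}
The curve $S\subset\Scal$ and the graph of $g$ in $\Scal\times Y$ are Stein subvarieties, so they have Stein neighbourhoods by Siu's theorem \cite{Siu}. Embed the neighbourhood of the graph in some $\C^N$. Extend the graph map $S\to\C^N$ by Cartan's theorem, and compose with a holomorphic retraction onto the embedded manifold and with the projection to $Y$.
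\end{proof}

\section{A splitting lemma on approximation sets}

Let $E\subset X$ be an approximation set, and let $A\supset E$ be a closed set such that $A\setminus E$ is relatively compact. Let $Q\subset\mathring Q'$ with $Q$ and $Q'$ compact, and put
\begin{equation}\label{eq:KB}
K=A\cap Q',\qquad B=K\cup Q.
\end{equation}
Then $A\cap B=K$ and $A\cup B=A\cup Q$. Fix a smooth function $\chi\colon X\to[0,1]$ which equals $1$ near $Q$ and has support in $\mathring Q'$.

\begin{lemma}\label{lem:split}
For every $\delta>0$ and every sufficiently small $t\in\A(K,\ggot)$ there are $a\in\A_b(A,\ggot)$ and $b\in\A(B,\ggot)$, of supremum norm less than $\delta$, such that $e^a=e^be^t$ on $K$.
\end{lemma}

\begin{proof}
We first show that the operator
\begin{equation}\label{eq:onto}
\A_b(A)\oplus\A(B)\longrightarrow\A(K),\qquad (a,b)\longmapsto (a-b)|_K,
\end{equation}
is surjective. Let $t\in\A(K)$. Extend the form $t\,\dibar\chi$ by zero from $K$ to $X$. It is bounded and has compact support. Since $X$ is Stein, it equals $\dibar u$ for a continuous function $u$ on $X$. Then
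\[
a_0=\chi t-u\in\A(A),\qquad b_0=(\chi-1)t-u\in\A(B),
\]
where the products are extended by zero, and $a_0-b_0=t$ on $K$. The function $a_0$ may be unbounded. However, $a_0|_E\in\A(E)$, so there is $h\in\Ocal(X)$ such that $a_0-h$ is bounded on $E$, and hence on $A$. The pair $(a_0-h,b_0-h)$ is mapped to $t$.

The map $(a,b)\mapsto\log(e^{-b}e^a)|_K$ is holomorphic near the origin of the Banach space $\A_b(A,\ggot)\oplus\A(B,\ggot)$. Its differential at the origin is given by \eqref{eq:onto}. By Graves's open mapping theorem \cite{Gr}, it maps every neighbourhood of the origin onto a neighbourhood of the origin in $\A(K,\ggot)$.
\end{proof}

\section{Proof of Theorem \ref{th:positive}}

\begin{lemma}\label{lem:step}
Let $A$ and $Q$ be as in the previous section, and assume that $A$ has no holes. Let $f\colon X\to Y$ be continuous and holomorphic in $\mathring A$, and let $\delta>0$. Then $f$ is homotopic to a map that is holomorphic in the interior of $A\cup Q$, by a homotopy which stays within $\rho$-distance $\delta$ of $f$ on $A$.
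\end{lemma}

\begin{proof}
Choose $Q'$ without holes. Then the set $K$ in \eqref{eq:KB} has no holes. Take $\Theta$ from Lemma \ref{lem:lift} and $h_s$ from Theorem \ref{th:known}(b). On $K$ we have $h_s=e^{t_s}f$, where $t_s=\Theta(\cdot,f,h_s)$ is as small as we please, $t_0=0$, and $t_1\in\A(K,\ggot)$. Lemma \ref{lem:split} gives small $a$ and $b$ with $e^a=e^be^{t_1}$ on $K$. Thus $e^af=e^bh_1$ on $K$, and we may define
\[
\tilde f=e^af\ \text{ on }A,\qquad \tilde f=e^bh_1\ \text{ on }B.
\]
The interior of $A\cup Q$ is covered by $\mathring A$ and $\mathring B$, so $\tilde f$ is holomorphic there.

To extend $\tilde f$, put $\phi(x)=h_{\chi(x)}(x)$ for $x\in X$. Define a small map $c\colon A\cup Q\to\ggot$ by
\[
c=a\ \text{ on }A\setminus\mathring Q',\qquad e^c=e^ae^{-t_\chi}\ \text{ on }K,\qquad c=b\ \text{ on }Q.
\]
The three formulas agree on overlaps, and $\tilde f=e^c\phi$. Extend $c$ continuously to $X$. The homotopy $h_{s\chi}$ followed by $e^{sc}\phi$, $0\le s\le1$, has the required properties.
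\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}]
By \cite{GH}, $E$ is an Arakelian set. Hence it has no holes, and for every compact $\Delta$ the union of the holes of $E\cup\Delta$ is relatively compact. Filling in these holes, we obtain compact sets $Q_i\subset\mathring Q_{i+1}$ exhausting $X$ such that no $E_i=E\cup Q_i$ has holes. Put $E_0=E$ and $f_0=f$.

Given $\eps>0$, Lemma \ref{lem:step} provides successively maps $f_i$ holomorphic in $\mathring E_i$, and homotopies from $f_{i-1}$ to $f_i$ which stay within distance $2^{-i}\eps$ of $f_{i-1}$ on $E_{i-1}$. Since $\rho$ is complete, the maps and the concatenated homotopies converge locally uniformly. The limit $F$ is holomorphic and homotopic to $f$, and $\rho(F,f)\le\eps$ on $E$. This proves the first assertion.

The map $X\times\Gcal\to Y$, $(x,\gamma)\mapsto\gamma F(x)$, is a submersion. The preimage of $M$ therefore has vanishing Hausdorff measure of dimension $2\dim\Gcal$, and its projection to $\Gcal$ is a null set. So $\gamma F$ omits $M$ for some $\gamma$ arbitrarily close to $1$.
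\end{proof}

\section{Test curves}

From now on $Y$ is a compact complex manifold of positive dimension, with a Riemannian distance $d$. The number $\eps>0$ is always so small that each ball of radius $3\eps$ is relatively compact in a coordinate ball.

\begin{definition}
A \emph{test curve} at $y\in Y$ is a holomorphic map $g\colon S\to Y$ from a nodal curve with a smooth base point $o$ such that $g(o)=y$. Its \emph{deformations} are the elements of
\[
\Kcal_\eps(g)=\{G\colon S\to Y\text{ holomorphic}:\ d(G,g)\le\eps\text{ on }S\}.
\]
Put $R_\eps(g)=\{G(o):G\in\Kcal_\eps(g)\}$. Let $R_\eps(y)$ be the intersection of the sets $R_\eps(g)$ over all test curves at $y$. Let $R^0_\eps(y)$ be the intersection over those test curves for which $S$ is a tree.
\end{definition}

We need three elementary facts.

\smallskip
(T1) By Montel's theorem, $\Kcal_\eps(g)$ and $R_\eps(g)$ are compact, and $R_\eps(g|_{S'})$ decreases to $R_\eps(g)$ as $S'\Subset S$ exhausts $S$.

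\smallskip
(T2) If $g$ is constant on a component equal to $\C$, then so is every deformation, by Liouville's theorem. Finitely many test curves $g_1,\dots,g_k$ at $y$ can be attached by their base points to distinct points of such a component. Placing the new base point on that component, we get a test curve $g$ with $R_\eps(g)\subset\bigcap_iR_\eps(g_i)$. With (T1), it follows that every neighbourhood of $R_\eps(y)$ contains $R_\eps(g|_{S'})$ for some test curve $g$ and some $S'\Subset S$. The same holds for trees and $R^0_\eps(y)$.

\smallskip
(T3) Extend $g$ by Lemma \ref{lem:smooth}. If $G_t\colon S'_t\to Y$ are holomorphic and $d(G_t,g)\le\eps$ along a sequence $t\to0$, then a subsequence converges away from the nodes to an element of $\Kcal_\eps(g|_{S'})$. Indeed, near a node the maps $G_t$ take values in one coordinate ball, so the limit extends across the node on each branch. The two values at the node agree, because the means of $G_t$ over the circles $|u|=r$ and $|v|=r$ in the annulus $uv=t$ are equal.

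\smallskip
The next proposition is the key to both converse theorems.

\begin{proposition}\label{prop:key}
Assume that $Y$ has the Arakelian property. Let $Z$ be a closed analytic subset of the open ball of radius $2\eps$ about $y$, with $R_\eps(y)\subset Z$. Let $\phi$ be a holomorphic map from a neighbourhood of $\overline\D$ to $Y$. Then there are an open Riemann surface $X\supset\overline\D$ and holomorphic maps $F\colon X\to Y$, arbitrarily close to $\phi$ on $\overline\D$, each of which sends a nonempty open subset of $X$ into $Z$.

The same is true if $Y$ has the planar Arakelian property and $R^0_\eps(y)\subset Z$.
\end{proposition}

\begin{proof}
Let $Z_0=\{z\in Z:d(z,y)\le\eps\}$, and let $Z_\eta$ be the open $\eta$-neighbourhood of this compact set.

\smallskip\noindent\emph{Step 1: a set in the plane.}
In $\C=\mathbb R^2$ consider
\[
L=[0,\infty),\qquad D_0=\overline\D-2,\qquad P_j=[0,j+1]\times\Bigl[\frac1{2j+1},\frac1{2j}\Bigr]\quad(j\ge1),
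\]
and put $E_0=L\cup D_0\cup\bigcup_jP_j$. This closed set has connected complement. For $r\ge3$, every point outside $E_0\cup\{|\zeta|\le r\}$ can be joined to infinity by a horizontal or vertical ray missing that set. Hence $E_0$ is an Arakelian set. Let $I_j$ be the part of the horizontal midline of $P_j$ on which $1/4\le\Re\zeta\le3/4$. Choose open rectangles $U_j\supset P_j$ whose closures are disjoint from one another and from $L\cup D_0$.

\smallskip\noindent\emph{Step 2: attaching test curves to a rectangle.}
Fix $j$. Choose distinct points $p_1,p_2,\dots$ in $\mathring P_j\cap\{\Re\zeta>j\}$ converging to a point of $\mathring P_j$. By (T2) there are test curves $g_N\colon S_N\to Y$ at $y$, and $S_N'\Subset S_N$, such that $R_\eps(g_N|_{S'_N})$ lies in the $1/N$-neighbourhood of $R_\eps(y)$.

Let $C_N$ be the nodal curve obtained by attaching a separate copy of $S_N$, by its base point, to $\C$ at each of $p_1,\dots,p_N$. Define $(\pi,g)\colon C_N\to\C\times Y$ to be $(\zeta,y)$ on $\C$ and $(p_i,g_N)$ on the $i$-th copy. Let $C_N^\circ$ be the union of $\mathring P_j$ and the copies of $S'_N$.

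For large $N$, every $G\in\Kcal_\eps(g|_{C_N^\circ})$ maps $I_j$ into $Z_{1/j}$. Otherwise a subsequence of counterexamples converges on $\mathring P_j$ to a holomorphic map $G$ with $d(G,y)\le\eps$, with $G(I_j)\not\subset Z_{1/j}$, and with $G(p_i)\in R_\eps(y)\subset Z$ for all $i$. The identity theorem gives $G(\mathring P_j)\subset Z_0$, a contradiction.

Fix such an $N$, and choose disjoint closed discs $D_{j,i}\subset\mathring P_j\cap\{\Re\zeta>j\}$ centred at $p_i$, $i\le N$. Let $C'_N\Subset C_N$ consist of a large disc containing $\overline U_j$ and the copies of $S_N'$. Smooth the nodes, using neighbourhoods of the points $p_i$ much smaller than $D_{j,i}$, and extend $(\pi,g)$ by Lemma \ref{lem:smooth}. Let $\Sigma_j$ be the preimage of $U_j$ under $\pi$ in $(C'_N)_t$. For small $t\ne0$ this is a Riemann surface with the following properties.
\begin{itemize}
\item[(i)] The map $\pi\colon\Sigma_j\to U_j$ is biholomorphic over a neighbourhood of $U_j\setminus\bigcup_i\mathring D_{j,i}$, and $d(g,y)<\eps/j$ over this set.
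\item[(ii)] Every holomorphic map $G\colon\pi^{-1}(\mathring P_j)\to Y$ with $d(G,g)\le\eps$ sends $\pi^{-1}(I_j)$ into $Z_{1/j}$.
\end{itemize}
Indeed, $\pi$ is close to the identity on the part of the plane which was left unchanged, and it maps the rest of the surface into discs smaller than the $D_{j,i}$. So (i) follows from Rouch\'e's theorem. Property (ii) follows from (T3) and the choice of $N$.

\smallskip\noindent\emph{Step 3: the surface and the approximation set.}
The discs $D_{j,i}$ form a locally finite family in $\C$. Glue the surfaces $\Sigma_j$ to $\C\setminus\bigcup D_{j,i}$ by means of $\pi$. We get an open Riemann surface $X$ and a holomorphic map $\pi\colon X\to\C$ which is biholomorphic over a neighbourhood of $\C\setminus\bigcup\mathring D_{j,i}$. We use $\pi$ as a coordinate there. If all $S_N$ are trees, then $X$ has genus zero, so it is a plane domain by Koebe's theorem.

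We claim that $E=\pi^{-1}(E_0)$ is an approximation set. Choose a smooth function $\chi$ on $\C$ that equals $1$ near the discs $D_{j,i}$ and is supported in $\bigcup_j(\mathring P_j\cap\{\Re\zeta>j\})$. Let $u\in\A(E)$. The form $u\,\dibar\chi$ vanishes near the discs, so we may regard it as a smooth form on $\C$. Solve $\dibar v=u\,\dibar\chi$ on $\C$. Then
\[
u_1=(\chi\circ\pi)u-v\circ\pi\in\Ocal(X),\qquad u-u_1=w\circ\pi\ \text{ on }E,
\]
where $w=(1-\chi)u+v\in\A(E_0)$. By Arakelian's theorem, $w$ is a uniform limit of entire functions. This proves the claim.

\smallskip\noindent\emph{Step 4: the map.}
Define $f=g$ on $\pi^{-1}(P_j)$, $f=y$ on $L$, and $f(\zeta)=\phi(\zeta+2)$ on $D_0$. By (i), $f$ is continuous on $E$, and it is holomorphic in $\mathring E$. Over $E_0\setminus(D_0\cup\bigcup\mathring D_{j,i})$ it has values in a coordinate ball. We can therefore extend it continuously to $X$, using Tietze's theorem and then a homotopy near the disc $D_0$.

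By hypothesis there are holomorphic maps $F\colon X\to Y$ arbitrarily close to $f$ on $E$. If $d(F,f)\le\eps$ on $E$, then $F(I_j)\subset Z_{1/j}$ for all $j$ by (ii). Letting $j\to\infty$ gives $F([1/4,3/4])\subset Z_0$. By the identity theorem, $F$ maps a neighbourhood of $1/2$ into $Z$. It remains to identify $D_0$ with $\overline\D$.
\end{proof}

\begin{remark}\label{rem:BH}
The surface $X$ satisfies Condition BH of \cite{F}. A compact set in $X$ meets only finitely many of the sets $\pi^{-1}(D_{j,i})$. Each $\Sigma_j$ is relatively compact in a larger open Riemann surface, so it has bounded linear solution operators for $\dibar$. Cut off these solutions as in Step 3, and remove the remaining error by the Cauchy--Green operator of the plane.
\end{remark}

\section{Proof of Theorem \ref{th:main}}

\begin{lemma}\label{lem:selfmap}
For every $y'\in R_\eps(y)$ there is a holomorphic map $\Phi\colon Y\to Y$ such that $\Phi(y)=y'$ and $d(\Phi(x),x)\le\eps$ for all $x\in Y$.
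\end{lemma}

\begin{proof}
Consider the space of all families $(\Phi,(G_g)_g)$, where $\Phi\colon Y\to Y$ is an arbitrary function with $\Phi(y)=y'$, the index $g$ runs over all discs in $Y$, and $G_g\in\Kcal_\eps(g)$. This space is compact in the product topology. For each disc $g$ and each $a\in\D$ consider the closed condition
\begin{equation}\label{eq:cond}
G_g(a)=\Phi(g(a)).
\end{equation}

We show that finitely many of these conditions, given by distinct pairs $(g_l,a_l)$, can be satisfied simultaneously. Take one copy of $\D$ for each disc occurring among the $g_l$, mapped to $Y$ by that disc. For each point $x$ among $y$ and the $g_l(a_l)$, take a plane $\C_x$ mapped constantly to $x$. Identify the point $a_l$ in the disc of $g_l$ with a point of $\C_{g_l(a_l)}$, using different points for different $l$. Any two points of $Y$ are joined by a chain of discs, so after adding further pairs the resulting curve is connected. With a base point on $\C_y$, it is a test curve at $y$.

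Since $y'\in R_\eps(y)$, this curve has a deformation $G$ whose value at the base point is $y'$. By (T2), $G$ is constant on each $\C_x$. Let $\Phi(x)$ be this constant, and let $G_{g_l}$ be the restriction of $G$ to the corresponding disc. The remaining coordinates can be chosen arbitrarily.

By compactness, some family satisfies all conditions \eqref{eq:cond}. Then $d(\Phi(x),x)\le\eps$ for all $x$, and $\Phi\circ g$ is holomorphic for every disc $g$. Thus $\Phi$ maps small balls into charts and is separately holomorphic. By Hartogs's theorem it is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By S.~Bochner and D.~Montgomery \cite{BM}, $\Aut(Y)$ is a complex Lie group whose Lie algebra is the space of holomorphic vector fields on $Y$. If $Y$ is homogeneous, Theorem \ref{th:positive} applies. As $Y$ is compact, elements near $1$ move all points uniformly little, and the Arakelian property follows.

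Conversely, assume that $Y$ has the Arakelian property but is not homogeneous. Then some point $y$ has an orbit of dimension $k<\dim Y$. Choose a neighbourhood $\mathcal U$ of $1\in\Aut(Y)$ such that $\mathcal U y$ is a locally closed submanifold of dimension $k$. Its tangent spaces are spanned by a basis $\xi_1,\dots,\xi_m$ of the holomorphic vector fields.

By the Cauchy estimates, a holomorphic self-map of $Y$ that is uniformly close to the identity is also $C^1$-close to it, and so it is an automorphism. For small $\eps$, Lemma \ref{lem:selfmap} therefore gives $R_\eps(y)\subset\mathcal Uy$. Moreover, the intersection $Z$ of $\mathcal Uy$ with the ball of radius $2\eps$ about $y$ is closed in that ball.

Apply Proposition \ref{prop:key} to a disc $\phi$ with $\phi(0)=y$ and $\phi'(0)\notin T_yZ$. Each of the resulting maps $F$ satisfies
\[
\dim\Bigl(dF_x(T_xX)+\operatorname{span}\{\xi_1(F(x)),\dots,\xi_m(F(x))\}\Bigr)\le k
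\]
on a nonempty open set. This is an analytic condition on $x$, so it holds on all of $X$. But if $F$ is close enough to $\phi$, the dimension at $0\in\D$ is at least $k+1$. This contradiction proves the theorem.
\end{proof}

\section{Arakelian's theorem on plane domains}

Assume now that $Y$ has the planar Arakelian property. Then
\begin{equation}\label{eq:star}
R^0_\eps(y)\not\subset Z\quad\text{for all $y\in Y$, all small $\eps$, and all analytic subsets $Z\subsetneq Y$.}
\end{equation}
Indeed, otherwise we apply Proposition \ref{prop:key} to a constant $\phi\notin Z$. The identity theorem gives $F(X)\subset Z$, which is impossible when $F$ is close to $\phi$.

Property \eqref{eq:star} does not depend on the metric. It passes to finite unramified coverings of $Y$, since test curves in the covering can be projected to $Y$, and their small deformations lift back.

\begin{lemma}\label{lem:V}
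If \eqref{eq:star} holds, there is a compact subset $V$ of the closed unit ball bundle of $TY$, containing the zero section and a unit vector, with the following property. If $g$ is a disc with relatively compact image in a chart and $v\in V\cap T_{g(0)}Y$, then $g^*TY$ has a holomorphic section $s$ with values in $V$ and $s(0)=v$.
\end{lemma}

\begin{proof}
We first show that for any disc $g$ and any $y'\in R^0_\eps(g(0))$ there is $G\in\Kcal_\eps(g)$ with
\begin{equation}\label{eq:self}
G(0)=y',\qquad G(\tau)\in R^0_\eps(g(\tau))\quad\text{for all }\tau\in\D.
\end{equation}
For $\tau\ne0$ and a test curve $h$ at $g(\tau)$ defined on a tree, the condition $G(\tau)\in R_\eps(h)$ is closed. Finitely many such conditions can be satisfied together with $G(0)=y'$. To see this, combine the trees belonging to the same $\tau$ by (T2), attach them to $\D$, and deform the resulting tree. Compactness of $\Kcal_\eps(g)$ now gives \eqref{eq:self}.

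Let $\delta_\eps=\sup\{d(y,y'):y\in Y,\ y'\in R^0_\eps(y)\}$. By \eqref{eq:star}, $0<\delta_\eps\le\eps$. Let $V_\eps$ be the closure of the set of vectors $\delta_\eps^{-1}\exp_y^{-1}(y')$ with $y\in Y$ and $y'\in R^0_\eps(y)$. Let $V$ be a Hausdorff limit of the sets $V_{\eps_k}$ for some sequence $\eps_k\to0$. It contains the zero section and a unit vector.

Given $g$ and $v$, write $v=\lim\delta_{\eps_k}^{-1}\exp_{y_k}^{-1}(y'_k)$ with $y_k'\in R^0_{\eps_k}(y_k)$. In the chart, translate $g$ to a disc $g_k$ centred at $y_k$, and choose $G_k$ as in \eqref{eq:self} with $G_k(0)=y_k'$. The holomorphic maps $(G_k-g_k)/\delta_{\eps_k}$ are uniformly bounded. Since $\exp_x^{-1}(x')=x'-x+O(|x'-x|^2)$, any limit of them is a section $s$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:planar}(a)]
For $\xi\in T_y^*Y$ put $\varphi(\xi)=\log\max\{|\xi(v)|:v\in V\cap T_yY\}$. This function is upper semicontinuous and logarithmically homogeneous, and it is not identically $-\infty$. Given a small disc $\xi(\tau)$ in $T^*Y$, extend a maximizing vector at $\tau=0$ to a section $s$ by Lemma \ref{lem:V}. The subharmonic function $\log|\xi(s)|$ is at most $\varphi\circ\xi$, with equality at $0$. Hence $\varphi$ is plurisubharmonic, and it defines the required metric.
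\end{proof}

\begin{lemma}\label{lem:KE}
Property \eqref{eq:star} fails for manifolds with ample canonical bundle and for K3 surfaces.
\end{lemma}

\begin{proof}
By the theorems of Aubin and Yau, we may use a K\"ahler metric with $\Ric<0$ or $\Ric=0$, respectively. Let $\mathsf R$ be its curvature tensor. Suppose that \eqref{eq:star} holds, and put $\mu(y)=\max\{|v|^2:v\in V\cap T_yY\}$. This function is upper semicontinuous, with maximum $1$.

Let a $C^2$ function $\psi$ touch $\mu$ from above at $y$, and let $v$ be a maximizing vector there. For a small disc $g$ centred at $y$ and a section $s$ as in Lemma \ref{lem:V}, the function $\psi\circ g-|s|^2$ has a local minimum at $0$. The Bochner formula for $\partial\dibar|s|^2$ gives
\begin{equation}\label{eq:bochner}
\partial\dibar\psi(u,\bar u)\ge-\mathsf R(u,\bar u,v,\bar v)\quad\text{for all }u\in T_yY,
\qquad\text{so}\quad\Delta\psi(y)\ge-\Ric(v,\bar v).
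\end{equation}
If $\Ric<0$, we get a contradiction by taking $\psi=1$ at a maximum point of $\mu$.

If $\Ric=0$, then $\mu$ is a viscosity subsolution of the Laplace equation, so $\mu\equiv1$ by the strong maximum principle. Taking $\psi=1$ in \eqref{eq:bochner}, we find at every point a unit vector $v$ for which the Hermitian form $\mathsf R(\cdot,\cdot,v,\bar v)$ is semipositive. Its trace is zero, so it vanishes.

On a Ricci-flat K\"ahler surface the curvature operator reduces to the anti-self-dual Weyl tensor $W^-$, acting on primitive $(1,1)$-forms. We have shown that $W^-$ annihilates the nonzero primitive part of $iv\wedge\bar v$. Hence $\det W^-\equiv0$. For a Ricci-flat metric, the Weitzenb\"ock formula \cite[16.73]{Be} expresses $\int|\nabla W^-|^2$ as a constant multiple of $\int\det W^-$. So the curvature is parallel. A Ricci-flat locally symmetric metric is flat, which is impossible on a K3 surface.
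\end{proof}

\begin{proof}[Proof of Theorem \ref{th:planar}(b)]
Homogeneous surfaces have the property by Theorem \ref{th:positive}. Let $Y$ be a surface with the planar Arakelian property. We go through the Enriques--Kodaira classification \cite{BHPV}. All test curves below are defined on a disc, on $\C$, or on $\C/\Z\lambda\cong\C^*$. By \eqref{eq:star}, each has arbitrarily small deformations whose value at the base point lies off any given compact curve.

\smallskip\noindent\emph{1. Bounded functions.}
Discs in $Y$ can be approximated by entire curves, so the universal covering of $Y$ has no nonconstant bounded holomorphic functions. Thus $Y$ does not fibre over a curve of genus at least two. It is also not an Inoue surface with $b_2=0$, since those are covered by $\D\times\C$.

\smallskip\noindent\emph{2. Negative curves.}
Suppose that $C\subset Y$ is a smooth rational or elliptic curve with $C^2<0$, and take a nonconstant map $g\colon\C\to C$. By Grauert's criterion, $C$ can be contracted to a point. For a small deformation $G$ of $g$, the composition with the contraction is constant by Liouville's theorem. Since $G$ is nonconstant, it maps into $C$. This contradicts \eqref{eq:star}.

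Hence $Y$ is minimal. If it is rational, it is $\CP^2$ or $\CP^1\times\CP^1$. If it were of general type, the absence of $(-2)$-curves would make $K_Y$ ample. So Lemma \ref{lem:KE} excludes surfaces of general type and K3 surfaces, and by passing to a covering it also excludes Enriques surfaces.

\smallskip\noindent\emph{3. Rational curves.}
Let $g\colon\CP^1\to Y$ be nonconstant. Small deformations of $g|_\C$ extend to nonconstant maps of $\CP^1$ by Riemann's removable singularity theorem. By \eqref{eq:star}, $Y$ then contains infinitely many curves. This excludes minimal surfaces of class VII with $b_2>0$ that contain a rational curve, since they have only finitely many curves.

It also follows that no fibre of an elliptic fibration of $Y$ contains a rational curve. The deformed curves would have to lie in nearby fibres, which are smooth elliptic curves.

\smallskip\noindent\emph{4. Elliptic fibrations.}
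Suppose that an elliptic fibration $p$ of $Y$ has a fibre $\{p=0\}=mC$ with $C=\C/\Lambda$ smooth and $m\ge2$. The bundle $\Ocal(C)|_C$ is nontrivial \cite[Lemma III.8.3]{BHPV}. So the multivalued function $p^{1/m}$ has nontrivial monodromy along some $\lambda\in\Lambda$. Let $G$ be a small deformation of $\C/\Z\lambda\to C$. Then $p^{1/m}\circ G$ lifts to a bounded entire function which is multiplied by a constant different from $1$ under translation by $\lambda$. It therefore vanishes, contrary to \eqref{eq:star}.

Together with Step 3, this shows that all fibres of any elliptic fibration of $Y$ are smooth and reduced. Bielliptic surfaces are thus excluded. If $Y$ had Kodaira dimension one, the canonical bundle formula would force the base to have genus at least two, contrary to Step 1.

\smallskip\noindent\emph{5. Ruled surfaces over an elliptic curve.}
By Atiyah's classification \cite{At}, such a surface without a negative section is a quotient $(\C\times\CP^1)/\Lambda$. The element $\lambda\in\Lambda$ acts either by $(z,w)\mapsto(z+\lambda,\sigma(\lambda)w)$ for a homomorphism $\sigma\colon\Lambda\to PU(2)$, or by $(z,w)\mapsto(z+\lambda,w+\bar\lambda)$.

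In the first case, suppose that $\sigma(\lambda)\ne1$ for some $\lambda$. We may assume that $\sigma(\lambda)$ is a rotation about $0$. Then $\sigma(\Lambda)$ preserves $\{0,\infty\}$, so the image of $\C\times\{0,\infty\}$ is a compact curve. A small deformation of $z\mapsto[z,0]$, defined on $\C/\Z\lambda$, lifts to a map $(z',w')$ on $\C$. The function $w'$ is bounded and $w'(z+\lambda)=\sigma(\lambda)w'(z)$, so $w'=0$. This contradicts \eqref{eq:star}. Hence $\sigma$ is trivial and $Y$ is a product, which is homogeneous.

The second case is Serre's example; compare \cite[Example 1.7]{DPS}. The map $(z,w)\mapsto(z,w-\bar z)$ identifies $Y$ smoothly with $\C/\Lambda\times\CP^1$, and we use a product metric. Let $C=\{w=\infty\}$ and $y=[0,\infty]$. For $r>3$ consider the test curve
\[
g_r(\tau)=[r\tau,r/\tau],\qquad |\tau|<2,
\]
at $y$. On the unit circle it satisfies $w-\bar z=0$. For small $\eps$, independent of $r$, every deformation of $g_r$ lifts to a map $(z',w')$ with
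\[
|z'-r\tau|\le1,\qquad\text{and}\qquad |w'-r/\tau|\le2\quad\text{for }|\tau|=1.
\]
The short homotopy from $g_r$ to the deformation keeps the unit circle off $C$, so it preserves the intersection number of $\D$ with $C$. Thus $w'$ has exactly one pole in $\D$. Its winding number on the circle is $-1$, so it has no zeros in $\D$. The maximum principle for $1/w'$ gives $|w'(0)-\overline{z'(0)}|\ge r-3$. Letting $r\to\infty$ we find $R^0_\eps(y)\subset C$, contrary to \eqref{eq:star}.

\smallskip\noindent\emph{6. Kodaira surfaces.}
After passing to a finite covering, such a surface is the quotient of $\C^2$ by a group of maps $(z,w)\mapsto(z+\lambda,w+\bar\lambda z+\nu)$, where $\lambda$ ranges over a lattice \cite{Ko}. The forms $dz$ and $dw-\bar z\,dz$ are invariant and define a metric. A deformation of $\tau\mapsto[\tau,0]$, $\tau\in\C$, lifts to a map $(z',w')$ for which $z'-\tau$ and $w'-\bar\tau(z'-\tau)$ are bounded. So $z'-\tau$ is a constant $b$. Integrating $(w'-b\bar\tau)\,d\tau$ over large circles gives $b=0$. The value at $\tau=0$ thus lies on the compact curve $\{z=0\}$, contrary to \eqref{eq:star}.

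\smallskip\noindent\emph{7. Hopf surfaces.}
A surface of class VII with $b_2=0$ is an Inoue or a Hopf surface \cite{Te}. A Hopf surface $(\C^2\setminus0)/\Gamma$ is finitely covered by the quotient by a normal subgroup generated by
\[
\gamma(z,w)=(\alpha z+cw^m,\beta w),\qquad 0<|\alpha|\le|\beta|<1,\quad(\alpha-\beta^m)c=0;
\]
see \cite{Ko}. We apply \eqref{eq:star} to this covering.

Small deformations of $\tau\mapsto[e^\tau,0]$ lift to maps $(z',w')$ on $\C$ such that $w'e^{-a\tau}$ is bounded, where $a=\log|\beta|/\log|\alpha|\in(0,1]$. Thus $w'=be^{a\tau}$ for a constant $b$. The test curve descends both to $\C/2\pi i\Z$ and to $\C/\Z\log\alpha$, and each of these has a deformation with $b\ne0$. The first gives $a=1$. The second then gives $\beta=\alpha$.

If $c\neq0$, then $m=1$ and $\gamma^k(z,w)=\alpha^k(z+kcw/\alpha,w)$. For the deformation on $\C/2\pi i\Z$, the function $z'e^{-\tau}+kcb/\alpha$ is then bounded on the circle $|e^\tau|=|\alpha|^{-k}$, uniformly in $k$. This is impossible, since the mean of $z'e^{-\tau}$ over these circles does not depend on $k$.

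Hence $\gamma$ is scalar. The group $\Gamma$ normalizes $\langle\gamma\rangle$ and so commutes with the contraction $\gamma$, which makes it linear. The elliptic fibration $Y\to\CP^1/\Gamma$ has no multiple fibres by Step 4, so $\Gamma$ acts trivially on $\CP^1$. Thus $\Gamma$ consists of scalars, and $Y$ is homogeneous.

\smallskip
The only surfaces left in the classification are the tori, which are homogeneous.
\end{proof}

\section{A remark on maps from the whole plane}\label{sec:blowup}

The blowup of $\CP^n$ at a point is an Oka manifold \cite[Sect.~6.4]{Fb}. The following example therefore shows that Arakelian's theorem fails for compact Oka targets even when $X=\C$.

\begin{proposition}
Let $Y$ be the blowup at a point of a compact complex manifold of dimension $n\ge2$, and let $E=\{\Re\zeta\ge0\}\cup\{-1\}$. There is a continuous map $f\colon\C\to Y$, holomorphic in $\mathring E$, which is not a uniform limit on $E$ of entire curves.
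\end{proposition}

\begin{proof}
Near the exceptional divisor $D$, write $Y=\{(x,[u])\in\mathbb B^n\times\CP^{n-1}:x\in\C u\}$. Put $f(\zeta)=(0,[1:\sin\pi\zeta:0:\dots:0])$ for $\Re\zeta\ge0$, and extend $f$ continuously so that $f(-1)\notin D$.

Let $F$ be an entire curve close to $f$ on $E$. On the half-plane we can write $F=(x,[u])$ with $x$ bounded. By Rouch\'e's theorem, $u_2/u_1$ has a simple zero in each disc $|\zeta-k|<1/2$, $k\ge1$. Since $x_2=x_1u_2/u_1$ on these discs, the zeros of $x_2$ violate the Blaschke condition. So $x_2\equiv0$. Then $x_1$, and with it $x$, vanishes on these discs. By the identity theorem $F(\C)\subset D$, which is impossible if $F(-1)$ is close to $f(-1)$.
\end{proof}

On the other hand, $X=\C$ alone does not detect homogeneity. A map from $\C$ to a bielliptic surface lifts to a torus, so Theorem \ref{th:positive} gives Arakelian's theorem for such maps. By Theorem \ref{th:planar}(b), it fails for the same targets on some multiply connected plane domain.

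\end{document}
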